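\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\dpure}{\delta_{\mathrm{pure}}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Local Unitary Equivalence and the Degree of Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Polynomial invariants decide whether two states of $k$ quantum systems of dimension $q$ are equivalent under local unitaries. For every fixed $q$ we determine the degree that is needed, up to a factor $2^{O(k)}$: it is $k^{(q-1)k/2}$, for pure as well as for mixed states. For qubits this lowers the known upper bound from $k^{6k}$ to $k^{k/2}$, up to the same factor, and supplies a matching lower bound. In particular the degree is not polynomial in the dimension of the Hilbert space. We also obtain an exponential lower bound for three parties, and we show that the SLOCC invariants of $k$ qubits need generators of degree $k^{\Theta(k)}$.
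\end{abstract}

\section{Introduction}
Grassl, R\"otteler, and Beth \cite{GRB98} and Rains \cite{Rai00} describe the polynomial invariants of a multipartite quantum state under local unitary transformations. Two states are equivalent exactly when all these invariants agree. To make this a finite test one has to know at which degree one may stop. Qiao, Sun, and Yu \cite{QSY14} and Turner and Morton \cite{TM17} give such bounds, based on a general theorem of Derksen \cite{Der01}. For $k$ parties of fixed dimension $q$ that theorem yields $2^{O(k)}k^{2(q^2-1)k}$. The true order of growth remained open.

We show that it is $k^{(q-1)k/2}$ up to a factor $2^{O(k)}$, see Theorem~\ref{thm:main}. The construction behind the lower bound also shows that three parties of dimension $q$ need degree exponential in $q$, see Corollary~\ref{cor:three}. It carries over to the invariants of $\SL_2^k$ on $k$ qubits, known as SLOCC invariants, see Corollary~\ref{cor:slocc}. The preprint \cite{Tur17} states degree bounds for both kinds of invariants that are polynomial in the dimension of the Hilbert space. By our lower bounds, no bound of that form can hold.

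The degree in question has an operational meaning. It is the least number of copies that makes any two inequivalent states statistically distinguishable for parties who lack local reference frames. It is also an instance of the degree bound problem of computational invariant theory. There the closest earlier result is the exponential lower bound of Derksen and Makam \cite{DM20} for generators of invariants of cubic forms and of tuples of tensors. Like ours, it comes from a torus.

For the lower bound we turn the ill-conditioned matrices of Alon and V\~u \cite{AV97} into sparse states, and we separate these states by a tensor contraction in which no cancellation can occur. The upper bound is the main part of the paper. For a generic state the one-body marginals fix the local bases, and only a torus of phases remains. This is the starting point of the method of Kraus \cite{Kra10}. We show that \emph{every} state admits a reduction to a torus, at the cost of a factor $2^{O(k)}$ in the degree. The reduction takes $O(\log^2k)$ rounds, and each round uses covariants of polynomial degree that involve at most two simple factors of the group.

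\section{Preliminaries}
Fix $q\geq2$ and let $k\geq2$. Let $W$ be the real vector space of Hermitian operators on $(\IC^q)^{\otimes k}$ with the inner product $\operatorname{tr}(xy)$. The group $G:=\SU(q)^k$ acts orthogonally on $W$ by conjugation, with the same orbits as $\Un(q)^k$. A \emph{state} is a positive semidefinite element of $W$ of trace~$1$. It is \emph{pure} if it equals $\psi\psi^*$ for a unit vector $\psi$. States in the same orbit are called \emph{equivalent}, and we use the same word for the corresponding unit vectors.

If a compact group $K$ acts orthogonally on $W$, we write
\[
x\equiv^K_d y
\]
when all $K$-invariant polynomials of degree at most $d$ take the same value at $x$ and $y$. It makes no difference whether real or complex coefficients are allowed. Let $\delta(q,k)$ be the least $d$ such that all states $x,y$ with $x\equiv_d^Gy$ are equivalent. Define $\dpure(q,k)$ in the same way for pure states.

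\begin{theorem}\label{thm:main}
For every $q\geq2$ there are constants $c,C>0$ such that for all $k\geq2$
\[
c^k\,k^{(q-1)k/2}\ \leq\ \dpure(q,k)\ \leq\ \delta(q,k)\ \leq\ C^k\,k^{(q-1)k/2}.
\]
\end{theorem}

The middle inequality is clear. The lower bound is proved in Section~\ref{sec:lower}. The upper bound is proved in Sections \ref{sec:small}--\ref{sec:descent}, for arbitrary elements of $W$. Generators of the invariant ring separate orbits, so the lower bound applies to them as well, and their maximal degree is $k^{\Theta(k)}$. For generators we do not determine the constant in the exponent.

From now on the letter $C$ and the constants in $O(\cdot)$ depend only on $q$, and $C$ may change from line to line. Logarithms have base~$2$. A \emph{covariant} is an equivariant polynomial map between representations, not necessarily homogeneous.

The standard basis vectors $e_\sigma$ of $(\IC^q)^{\otimes k}$ are indexed by strings $\sigma\in\{0,\ldots,q-1\}^k$. Put $r:=(q-1)k$ and index the coordinates of $\IZ^r$ by the pairs $(b,a)$ with $1\leq b\leq k$ and $1\leq a\leq q-1$. We call $b$ the \emph{party} of the pair. The \emph{weight} $\omega(\sigma)\in\{0,1\}^r$ has a $1$ at $(b,a)$ iff $\sigma_b=a$.

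\section{Construction of the Inequivalent States}\label{sec:lower}
We call a square matrix $B$ with entries in $\{0,1\}$ \emph{realizable} if its rows can be labelled by distinct pairs $(b,a)$ so that no column has two ones in rows of the same party. After padding with zero rows, the columns of $B$ are then weights of strings.

\begin{lemma}\label{lem:family}
Let $B$ be realizable and invertible, and suppose that $B^{-1}$ has an entry of absolute value $\chi>1$. Then there are unit vectors $\psi_\zeta\in(\IC^q)^{\otimes k}$, for $\zeta\in\IC$ with $|\zeta|=1$, with the following properties.
\begin{enumerate}
\item[(1)] Every polynomial in $\psi$ and $\bar\psi$ of total degree less than $2\chi$ that is invariant under the diagonal subgroup of $\Un(q)^k$ is constant on the family $\psi_\zeta$.
\item[(2)] The family meets infinitely many equivalence classes.
\end{enumerate}
In particular $\dpure(q,k)\geq\chi$.
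\end{lemma}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_R$ be the strings given by the columns of $B$. Let the large entry lie in the $j$th column $z$ of $B^{-1}$, and let $\sigma_*$ be the string whose weight is the unit vector belonging to the $j$th row of $B$. Then $\omega(\sigma_*)=\sum_iz_i\,\omega(\sigma_i)$. Since $\chi>1$, the string $\sigma_*$ is not one of the $\sigma_i$. Let $\Sigma$ consist of the zero string, $\sigma_*$, and $\sigma_1,\ldots,\sigma_R$.

The $R+2$ vectors $(1,\omega(\sigma))$, $\sigma\in\Sigma$, have rank $R+1$. So their integer relations are the multiples of one vector $n\in\IZ^\Sigma$. We have $n_{\sigma_*}\neq0$ and $n_{\sigma_i}=-n_{\sigma_*}z_i$. The entries of $n$ sum to zero, hence $\|n\|_1=2M$ with an integer $M\geq\chi$. Define
\[
\psi_\zeta:=|\Sigma|^{-1/2}\Big(\zeta e_{\sigma_*}+\sum_{\sigma\in\Sigma\setminus\{\sigma_*\}}e_\sigma\Big).
\]

A polynomial as in (1) is a linear combination of monomials $\psi^\alpha\bar\psi^\beta$ with $\sum_\sigma(\alpha_\sigma-\beta_\sigma)(1,\omega(\sigma))=0$. Such a monomial vanishes on the family unless $\alpha$ and $\beta$ are supported on $\Sigma$. In that case $\alpha-\beta\in\IZ n$ and $\|\alpha-\beta\|_1<2M$, so $\alpha=\beta$. This proves~(1).

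For (2), form a list of $M$ strings in which each $\sigma$ appears $\max(n_\sigma,0)$ times, and a second list in which it appears $\max(-n_\sigma,0)$ times. Since $n$ is a relation, for every party $b$ some permutation $\pi_b$ turns the $b$th letters of the first list into the $b$th letters of the second list. Let $\pi$ be the operator on $((\IC^q)^{\otimes k})^{\otimes M}$ that permutes the $M$ copies of party $b$ by $\pi_b$, for all $b$. It commutes with $\Un(q)^k$, so
\[
P(\psi):=\langle\psi^{\otimes M},\pi\,\psi^{\otimes M}\rangle
\]
is an invariant. In the standard basis $\pi$ is a permutation matrix. Therefore $P(\psi_\zeta)$ is a Laurent polynomial in $\zeta$ to which every summand contributes a nonnegative coefficient. The matrix entry that connects the two lists contributes a positive multiple of a nonzero power of $\zeta$, because $n_{\sigma_*}\neq0$. So $P(\psi_\zeta)$ takes infinitely many values.
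\end{proof}

We use the following theorem of Alon and V\~u \cite{AV97}, which builds on work of H{\aa}stad \cite{Has94}. \emph{There is a constant $c_0>0$ such that for every $m$ some invertible $m\times m$ matrix $A$ with entries in $\{0,1\}$ has an inverse with an entry of absolute value at least $c_0^m\,m^{m/2}$.} After permuting rows and columns we may take this entry to be $(A^{-1})_{11}$.

Let $k$ be large and put $m:=k-q+2$. Let $E_{11}$ be the $m\times m$ matrix whose only nonzero entry is a $1$ in position $(1,1)$, and consider the matrix
\[
B:=\begin{pmatrix}
A&&&\\ E_{11}&A&&\\ &\ddots&\ddots&\\ &&E_{11}&A
\end{pmatrix}
\]
with $q-1$ diagonal blocks. Label the rows of the $a$th block by $(a,a),(q,a),(q+1,a),\ldots,(k,a)$. A column of the $a$th block has its ones in these rows and possibly in the row $(a+1,a+1)$, where $a+1<q$. So $B$ is realizable. The lower left block of $B^{-1}$ is $\pm A^{-1}(E_{11}A^{-1})^{q-2}$, and its first entry has absolute value
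\[
|(A^{-1})_{11}|^{q-1}\ \geq\ \big(c_0^m\,m^{m/2}\big)^{q-1}\ \geq\ 2^{-O(k)}k^{(q-1)k/2}.
\]
Lemma~\ref{lem:family} now gives the lower bound in Theorem~\ref{thm:main} for large $k$. The remaining values of $k$ are covered by decreasing $c$, since $\dpure(q,k)\geq1$.

\section{Covariants of Small Groups}\label{sec:small}
For the upper bound we will replace $G$ by smaller and smaller groups of the following kind.

\begin{definition}
An \emph{admissible group} is a product $K=Z\times K_1\times\cdots\times K_s$ together with a continuous homomorphism $K\to G$ with finite kernel, where $Z$ is a compact torus and the $K_i$ are simply connected compact simple Lie groups. We put $D(K):=\sum_i\dim K_i$, and $K_T:=\prod_{i\in T}K_i$ for $T\subseteq\{1,\ldots,s\}$.
\end{definition}

An admissible group acts on $W$. Comparing ranks gives $s\leq qk$. Each $K_i$ acts nontrivially on some copy of $\IC^q$, so $\dim K_i<q^2$. We call a product of one or two simply connected compact simple groups of dimension less than $q^2$ a \emph{small group}. For fixed $q$ there are finitely many small groups up to isomorphism.

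For each small group $L$ fix an embedding $L\subseteq\mathsf O(N)\subseteq\Mat_N(\IR)$. A function on $L$ has \emph{level} at most $a$ if it is the restriction of a polynomial of degree at most $a$ on $\Mat_N(\IR)$. This notion is preserved by translations and by $g\mapsto g^{-1}$. A representation has level at most $a$ if all its matrix coefficients do. Every finite dimensional representation has finite level, and $L$ has only finitely many unitary representations of dimension $q$ up to equivalence. Therefore, if $K$ is admissible and $|T|\in\{1,2\}$, then
\begin{equation}\label{eq:level}
W\text{ has level at most }Ck\text{ as a representation of }K_T.
\end{equation}

We recall a standard extension property. Let $U$ and $V$ be real representations of $L$, let $u\in U$, and let $v\in V$ be fixed by the stabilizer of $u$. Then
\begin{equation}\label{eq:extend}
\text{there is a covariant }f\colon U\to V\text{ with }f(u)=v.
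\end{equation}
To see this, approximate the continuous map $gu\mapsto gv$ uniformly on the orbit by polynomial maps and average them over $L$. The values of covariants at $u$ thus come arbitrarily close to $v$, and they form a linear subspace of $V$.

We also use Derksen's bound \cite{Der01}. \emph{Let a complex reductive group of dimension $m$ be defined in $\IC^t$ by polynomials of degree at most $h$. Let it act on $\IC^n$ with finite kernel, by matrices whose entries are polynomials of degree at most $a$. Then the invariant ring is generated in degree at most $\max\{2,\frac38n(h^{t-m}a^m)^2\}$.} We apply it only to complexifications of small groups, where it is polynomial in $a$ and $n$.

\begin{lemma}\label{lem:small}
Every small group $L$ has a real representation $E$ without nonzero fixed vectors that has the following properties.
\begin{enumerate}
\item[(1)] The invariants of degree at most $C$ separate the orbits in $E$, and the stabilizer of every vector in $E$ has at most $C$ connected components.
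\item[(2)] Let $U$ be a nontrivial irreducible real representation of level at most $a$, where $a\geq2$, and let $0\neq u\in U$. Then some covariant $f\colon U\to E$ of degree at most $a^C$ satisfies $f(u)\neq0$.
\item[(3)] Let $z\in E$ have stabilizer $H$. Let $\varphi$ be a real function on $L$ of level at most $a$ with $\varphi(gh)=\varphi(g)$ for all $h\in H$. Then $\varphi(g)=Q(gz)$ for a polynomial $Q$ on $E$ of degree at most $Ca$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak l$ be the Lie algebra of $L$, and let $L_i$ run over the adjoint groups of its simple ideals. By Jordan's theorem there is a number $J$ such that every finite subgroup of any $L_i$ has an abelian subgroup of index at most $J$. The irreducible complex representations of such a finite group have dimension at most $J$. Choose an irreducible unitary representation $V_i$ of $L_i$ of dimension greater than $J$. Let $E$ be the orthogonal complement of the $L$-fixed vectors in
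\[
\End(\mathfrak l)\oplus\bigoplus_i\{\text{Hermitian operators on }V_i\}.
\]
It contains the adjoint representation, so its kernel is finite.

Every proper closed subgroup $H\subset L$ fixes a nonzero vector of $E$. It suffices to find a vector in the displayed space that is fixed by $H$ but not by $L$. If the Lie algebra of $H$ is not an ideal, take the orthogonal projection onto it. Otherwise it is a proper ideal, so $H$ has finite image in some $L_i$. Then $V_i$ is reducible under $H$, and we take the projection onto a proper nonzero $H$-stable subspace.

(1) The invariant ring of $E$ is finitely generated and separates orbits. The stabilizers in a representation of a compact Lie group fall into finitely many conjugacy classes, see \cite[Ch.~IV]{Bre72}.

(2) The stabilizer of $u$ is proper, so it fixes some $0\neq z\in E$. By \eqref{eq:extend} there is a covariant $f_0$ with $f_0(u)=z$. Thus $(u',z')\mapsto\langle f_0(u'),z'\rangle$ is an invariant on $U\oplus E$ that is linear in $z'$ and nonzero at $(u,z)$. The irreducible representation $U$ embeds into the space of functions of level at most $a$, so $\dim U\leq(a+1)^{N^2}$. By Derksen's bound the invariant ring of $U\oplus E$ has bihomogeneous generators of degree at most $a^C$. Our invariant is a linear combination of products of generators, and each product has a factor that is linear in $z'$. So one generator is linear in $z'$ and nonzero at $(u,z)$. It has the form $\langle f(u'),z'\rangle$, with $f$ as required.

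(3) Write $\varphi(g)=\Phi(g^{-1})$ with a polynomial $\Phi$ of degree at most $a$ on $\Mat_N(\IR)$. Let $L$ act on $\Mat_N(\IR)$ by left multiplication. Averaging over $H$ makes $\Phi$ invariant under $H$ and does not change it on $L$. Apply \eqref{eq:extend} to $z$ and $\Phi$. We obtain an $L$-invariant polynomial $P(z',X)$ on $E\oplus\Mat_N(\IR)$, of degree at most $a$ in $X$, with $P(z,X)=\Phi(X)$. Then $P(gz,1)=P(z,g^{-1})=\varphi(g)$.

Express $P$ in a fixed finite set of bihomogeneous generators of the invariant ring of $E\oplus\Mat_N(\IR)$. The generators that do not involve $X$ are constant on the orbit of $z$, so we may replace them by their values. Every remaining product has at most $a$ factors, and hence degree at most $Ca$ in $z'$. Setting $X=1$ gives $Q$.
\end{proof}

It is essential that the bound in (3) is linear in $a$, because we will use it with very large values of $a$.

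\section{Approximate Symmetries}\label{sec:approx}
In this section $K=Z\times K_1\times\cdots\times K_s$ is admissible with $s\geq1$, and $x\in W$. We say that a set $T\subseteq\{1,\ldots,s\}$ of size one or two is \emph{visible in degree $e$} if there are a nontrivial irreducible real representation $U$ of $K_T$ and a $K$-covariant $f\colon W\to U$ of degree at most $e$ with $f(x)\neq0$. Here $K$ acts on $U$ through its projection to $K_T$.

\begin{proposition}\label{pro:visible}
Suppose that no $K_i$ fixes $x$. Then there are at least $s/(C\log k)$ pairwise disjoint sets that are visible in degree $k^C$.
\end{proposition}

If few sets are visible, then $x$ has many approximate symmetries. Commutators of these will produce approximate symmetries inside a single factor. This use of commutators is the one in the Goursat--Ribet lemma on subgroups of products of perfect groups. A quantitative passage from pairs to full products appears for finite groups in the work of Gowers and Viola \cite{GV19}.

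We write $[g,h]:=ghg^{-1}h^{-1}$ and use two facts about a compact connected simple Lie group. Every element is a commutator \cite{Got49}, and every proper normal subgroup, closed or not, is central \cite{vdW33}. Fix a noncentral element $\gamma$ in each isomorphism type of simple factor, and let $\gamma_i$ be the corresponding element of $K_i$. There is a constant $C_1\geq1$ such that
\begin{equation}\label{eq:generate}
\text{every element of $K_i$ is a product of at most $C_1$ elements }[\gamma_i,h]^{\pm1},\ h\in K_i.
\end{equation}
Indeed, these elements form a compact symmetric set $X$ containing $1$. The subgroup generated by $X$ is connected and nontrivial. It is normal, since $g[\gamma,h]g^{-1}=[\gamma,g]^{-1}[\gamma,gh]$. So it is $K_i$. By Baire's theorem some power of $X$ has an interior point, and by compactness a higher power is all of $K_i$.

\begin{proof}[Proof of Proposition~\ref{pro:visible}]
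Let $\Pi_i$ be the orthogonal projection of $W$ onto the $K_i$-fixed vectors. Regarding the nonzero numbers $\|x-\Pi_ix\|$ as constants, we define a linear $K$-covariant
\[
v\colon W\to W^s,\qquad v(w):=\frac1{\sqrt s}\left(\frac{w-\Pi_iw}{\|x-\Pi_ix\|}\right)_{1\leq i\leq s}.
\]
The vector $v(x)$ has norm $1$. For $g\in K$ put $\ell(g):=\|gv(x)-v(x)\|$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Moreover $\ell(g)\leq\|g-1\|$, where norms of group elements always refer to the operator norm on $W$. The $i$th component of $v(x)$ has $K_i$-average zero, so
\begin{equation}\label{eq:moves}
\int_{K_i}\ell(h)^2\,dh\ \geq\ \frac2s\qquad\text{for every }i.
\end{equation}
Put $\varepsilon:=1/(50\,C_1(qk)^4)$ and $A:=\{g\in K\mid\ell(g)\leq\varepsilon\}$.

\medskip\noindent\emph{Step 1: A measure concentrated on $A$.}
Let $u(w):=(1,v(w))/\sqrt2\in\IR\oplus W^s$. Then $\langle u(x),gu(x)\rangle=1-\ell(g)^2/4\geq0$. Let $\mu$ be the probability measure on $K$ whose density with respect to Haar measure is proportional to $\langle u(x),gu(x)\rangle^e$.

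The group $G$ can be covered by at most $\mathcal N:=(Ck/\varepsilon)^{q^2k}$ closed sets of diameter at most $\varepsilon/2$ in the operator norm on $W$. The preimage in $K$ of one of these sets has Haar measure at least $1/\mathcal N$. After translating it, we see that $\{\ell\leq\varepsilon/2\}$ has Haar measure at least $1/\mathcal N$. Hence
\[
\mu(K\setminus A)\ \leq\ \mathcal N\left(\frac{1-\varepsilon^2/4}{1-\varepsilon^2/16}\right)^e\ \leq\ \mathcal N\exp(-e\varepsilon^2/8).
\]
We fix $e=k^{O(1)}$ such that $\mu(A)>1/2$.

Choose a maximal family of pairwise disjoint sets that are visible in degree $e$. Let $J$ be its union and let $I:=\{1,\ldots,s\}\setminus J$. The family has at least $|J|/2$ members, so it suffices to prove $|I|\leq C|J|\log k$.

\medskip\noindent\emph{Step 2: If $T\subseteq I$ has size one or two, then $A\cdot A$ projects onto $K_T$.}
Write $K=K_T\times K'$. Let $\Pi$ be the projection of $(\IR\oplus W^s)^{\otimes e}$ onto the $K'$-fixed vectors. Then $f(w):=\Pi\,u(w)^{\otimes e}$ is a covariant of degree at most $e$ with values in a representation of $K_T$. By maximality $T$ is not visible in degree $e$, so $f(x)$ is fixed by $K_T$. The density of the marginal of $\mu$ at $h\in K_T$ is proportional to
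\[
\int_{K'}\langle u(x)^{\otimes e},hg\,u(x)^{\otimes e}\rangle\,dg=\langle u(x)^{\otimes e},hf(x)\rangle,
\]
which does not depend on $h$. Thus this marginal is Haar measure, and the projection $A_T$ of $A$ has Haar measure greater than $1/2$. For every $h\in K_T$ the sets $A_T$ and $hA_T^{-1}$ intersect, so $h\in A_TA_T$.

\medskip\noindent\emph{Step 3: For $i\in I$ and $h\in K_i$ there is $b(i,h)\in K$ with $\ell(b(i,h))\leq8s^2\varepsilon$ whose coordinate at $i$ is $h$ and whose coordinates in $I\setminus\{i\}$ are trivial.}
We show by induction on $m$ that for every $R\subseteq I\setminus\{i\}$ with $|R|\leq2^m$ and every $h\in K_i$, some $b\in K$ has coordinate $h$ at $i$, trivial coordinates in $R$, and $\ell(b)\leq2\cdot4^m\varepsilon$. The case $m=0$ is Step~2. For $m>0$ write $R=R'\cup R''$ with $|R'|,|R''|\leq2^{m-1}$, and write $h=[h',h'']$. Take $b'$ for $(R',h')$ and $b''$ for $(R'',h'')$. Then $b:=[b',b'']$ has the required properties. Finally take $R=I\setminus\{i\}$ and $m=\lceil\log s\rceil$.

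\medskip\noindent\emph{Step 4: The coordinates in $J$.}
Each $K_i$ has finitely many $q$-dimensional unitary representations up to equivalence. So its action on $W$ is $Ck$-Lipschitz for a fixed invariant metric on $K_i$. Hence $K_i$ is covered by at most $(Cks/\varepsilon)^{q^2}$ sets of diameter at most $\varepsilon/s$ in the operator norm. It follows that $K_J$ is covered by at most $k^{C_2|J|}$ sets of diameter at most $\varepsilon$, for a constant $C_2$.

Assume that $2^{|I|}>k^{C_2|J|}$. For $R\subseteq I$ let $b_R$ be the product of the elements $b(i,\gamma_i)$, $i\in R$, in increasing order. Then $\ell(b_R)\leq8s^3\varepsilon$. There are two different sets $R,R'$ such that the $K_J$-components of $b_R$ and $b_{R'}$ lie in the same member of the cover. We may assume that there is an index $i\in R\setminus R'$. The element $g:=b_Rb_{R'}^{-1}$ satisfies
\[
g_i=\gamma_i,\qquad\|g_J-1\|\leq\varepsilon,\qquad\ell(g)\leq16s^3\varepsilon.
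\]
Let $h\in K_i$ and $b:=b(i,h)$. The commutator $[g,b]$ has trivial components in $Z$ and in $K_{I\setminus\{i\}}$. So $[g,b]=[\gamma_i,h]\cdot[g_J,b_J]$, and $\|[g_J,b_J]-1\|\leq2\varepsilon$. Consequently
\[
\ell([\gamma_i,h])\ \leq\ 2\ell(g)+2\ell(b)+2\varepsilon\ \leq\ 50s^3\varepsilon.
\]
By \eqref{eq:generate} we get $\ell\leq50\,C_1s^3\varepsilon\leq1/s$ on all of $K_i$. This contradicts \eqref{eq:moves}. Therefore $|I|\leq C_2|J|\log k$.
\end{proof}

\section{Descent to a Torus}\label{sec:descent}
We begin with the usual norm argument for subgroups of finite index.

\begin{lemma}\label{lem:index}
Let a compact group $H$ act orthogonally on $W$, and let $H'$ be a closed subgroup of finite index $n$. If $x\equiv^H_{nd}y$, then $x\equiv^{H'}_dhy$ for some $h\in H$.
\end{lemma}
\begin{proof}
Let $H'h_1,\ldots,H'h_n$ be the cosets. Consider the space of $H'$-invariant polynomials of degree at most $d$ that vanish at $x$. If the claim fails, then for each $i$ those that vanish at $h_iy$ form a proper subspace. So some $p$ in this space is nonzero at every $h_iy$. The polynomial $\prod_ip(h_iw)$ is $H$-invariant of degree at most $nd$. It vanishes at $x$ but not at $y$, a contradiction.
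\end{proof}

The next proposition describes one round of the reduction.

\begin{proposition}\label{pro:round}
Let $K$ be admissible with $D(K)>0$, and let $x\in W$. There is an admissible group $K'$ with
\[
t:=D(K)-D(K')\ \geq\ \frac{D(K)}{C\log k}
\]
such that the following holds for all $d\geq1$ and $y\in W$. If $x\equiv^K_{d'}y$ with $d'\geq k^CC^td$, then $x\equiv^{K'}_dgy$ for some $g\in K$.
\end{proposition}
\begin{proof}
We first remove the simple factors that fix $x$. Let $\Pi$ be the projection of $W$ onto their common fixed vectors. The invariant $\|w-\Pi w\|^2$ shows that $\Pi y=y$. If $p$ is invariant under the product of $Z$ and the other factors, then $p\circ\Pi$ is $K$-invariant and agrees with $p$ at $x$ and $y$. So removing these factors costs nothing in the degree, and it only increases $t$. If no simple factor remains, we are done. We may therefore assume that no $K_i$ fixes $x$.

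By Proposition~\ref{pro:visible} there are disjoint sets $T_1,\ldots,T_m$ that are visible in degree $k^C$, where $m\geq s/(C\log k)\geq D(K)/(Cq^2\log k)$. Put $L_j:=K_{T_j}$ and write $K=K_0\times L_1\times\cdots\times L_m$. Let $E_j$ be the representation of $L_j$ from Lemma~\ref{lem:small}. The irreducible representation that makes $T_j$ visible embeds into the space of polynomials of degree at most $k^C$ on $W$. By \eqref{eq:level} it has level $k^{O(1)}$. Composing with the covariant from Lemma~\ref{lem:small}(2), we obtain $K$-covariants
\[
f_j\colon W\to E_j\quad\text{of degree }k^{O(1)}\quad\text{with}\quad z_j:=f_j(x)\neq0.
\]
By Lemma~\ref{lem:small}(1) and our assumption on $y$, the vector $f_j(y)$ lies in the $L_j$-orbit of $z_j$. The other factors of $K$ act trivially on $E_j$. So after moving $y$ by an element of $K$ we have $f_j(y)=z_j$ for all $j$ at once. Let $H_j\subset L_j$ be the stabilizer of $z_j$, and put $H:=K_0\times H_1\times\cdots\times H_m$.

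Let $p$ be an $H$-invariant real polynomial on $W$ of degree at most $d_1$, where $d_1\geq1$. Consider $p(g^{-1}w)$ as a function of $g=(g_1,\ldots,g_m)\in L_1\times\cdots\times L_m$ and $w\in W$. As a function of $g_j$ it is right $H_j$-invariant, and it has level at most $Ckd_1$ by \eqref{eq:level}. Hence it is a sum of products $\varphi_1(g_1)\cdots\varphi_m(g_m)\,p'(w)$ in which each $\varphi_j$ has these two properties and $\deg p'\leq d_1$. Lemma~\ref{lem:small}(3) gives a polynomial $Q$ on $E_1\oplus\cdots\oplus E_m\oplus W$ of degree at most $d_1+Cmkd_1$ with
\[
Q(g_1z_1,\ldots,g_mz_m,w)=p(g^{-1}w).
\]
Since $p$ is $K_0$-invariant, we have $Q(gz_1,\ldots,gz_m,gw)=p(w)$ for all $g\in K$. So the $K$-average $\bar Q$ of $Q$ satisfies $\bar Q(z_1,\ldots,z_m,w)=p(w)$. The polynomial
\[
w\mapsto\bar Q(f_1(w),\ldots,f_m(w),w)
\]
is $K$-invariant, has degree at most $k^{O(1)}d_1$, and agrees with $p$ at $x$ and at $y$. Therefore $x\equiv^H_{d_1}y$ whenever $d'\geq k^Cd_1$.

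By Lemma~\ref{lem:small}(1) the identity component $H^\circ$ has index $n\leq C^m$ in $H$. We take $d_1=nd$ and apply Lemma~\ref{lem:index}. This gives $x\equiv^{H^\circ}_dhy$ for some $h\in H$, provided that $d'\geq k^CC^md$.

The compact connected group $H^\circ$ has a finite cover $K'$ that is a product of a torus and simply connected simple groups. This group is admissible and has the same invariants as $H^\circ$. Each $H_j$ is a proper closed subgroup of the connected group $L_j$, so $\dim H_j<\dim L_j$. Thus $t\geq m$, which gives both assertions.
\end{proof}

For the torus we use the classical description of orbits by monomials.

\begin{lemma}\label{lem:torus}
Let $\mathbb T$ be a maximal torus of $G$, and let $d_0:=\lceil q^{2k}(r+1)\,r^{r/2}\rceil$. If $x\equiv^{\mathbb T}_{d_0}y$, then $x$ and $y$ lie in the same $\mathbb T$-orbit.
\end{lemma}
\begin{proof}
After a change of local bases $\mathbb T$ is diagonal. Scalars act trivially on $W$, so we may replace $\mathbb T$ by the torus $\Un(1)^r$ that multiplies the matrix entry at $a=(\sigma,\tau)$ by the character $\lambda_a:=\omega(\sigma)-\omega(\tau)\in\{0,\pm1\}^r$. The invariants $|w_a|^2$ show that $|x_a|=|y_a|$ for all $a$. Let $S$ be the common support, so $|S|\leq q^{2k}$, and let
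\[
\Lambda:=\Big\{n\in\IZ^S\ \Big|\ \sum_an_a\lambda_a=0\Big\}.
\]
By duality for compact tori, $y$ lies in the orbit of $x$ iff $\prod_a(y_a/x_a)^{n_a}=1$ for all $n$ in a generating set of $\Lambda$. This equation says that the invariant monomial $\prod_{n_a>0}w_a^{n_a}\prod_{n_a<0}\bar w_a^{-n_a}$, of degree $\|n\|_1$, takes the same value at $x$ and $y$.

By Cramer's rule the real span of $\Lambda$ has a basis of vectors in $\Lambda$ with at most $r+1$ nonzero entries each, and these entries are, up to sign, minors of the matrix $(\lambda_a)$. By Hadamard's inequality the minors have absolute value at most $r^{r/2}$. The lattice $\Lambda$ is generated by its points in the closed parallelepiped spanned by this basis. All these points satisfy $\|n\|_1\leq d_0$.
\end{proof}

We can now prove the upper bound. Let $x\in W$. Start with the admissible group $G$, for which $D(G)<q^2k$, and apply Proposition~\ref{pro:round} repeatedly. Each round multiplies $D$ by at most $1-1/(C\log k)$. So after $R=O(\log^2k)$ rounds we reach an admissible group $Z$ with $D(Z)=0$, that is, a torus. The numbers $t$ of the rounds add up to $D(G)$. Hence $x\equiv^G_dy$ implies $x\equiv^Z_{d_0}gy$ for some $g\in G$, for a degree $d$ satisfying
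\[
d\ \leq\ k^{CR}\,C^{q^2k}\,d_0\ \leq\ 2^{O(\log^3k)}\,2^{O(k)}\,r^{r/2}\ \leq\ 2^{O(k)}\,k^{(q-1)k/2}.
\]
The image of $Z$ lies in a maximal torus $\mathbb T$ of $G$, and every $\mathbb T$-invariant is $Z$-invariant. By Lemma~\ref{lem:torus}, $x$ and $gy$ lie in the same $\mathbb T$-orbit. So $x$ and $y$ lie in the same $G$-orbit, and Theorem~\ref{thm:main} is proved.

\section{Three Parties and SLOCC Invariants}
We give two more consequences of the construction in Section~\ref{sec:lower}. In the first one the number of parties is fixed and the local dimension grows. We do not claim a matching upper bound in this regime.

\begin{corollary}\label{cor:three}
For all $q\geq4$ we have $\delta(q,2)\geq\dpure(q,3)\geq2^q/12$.
\end{corollary}
\begin{proof}
Two pure states of three parties are equivalent iff their reduced states on the first two parties are equivalent, by the uniqueness of purifications. The partial trace is linear and equivariant. This gives the first inequality.

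Let $R:=3(q-1)$, and let $B$ be the $R\times R$ matrix whose $i$th column has ones in those of the rows $i$, $i+1$, $i+5$ that exist. Assign the rows to the three parties according to their residues modulo~$3$. Then $B$ is realizable, and it is invertible because it is unitriangular. Let $(f_0,\ldots,f_{R-1})$ be the first column of $B^{-1}$ and let $\chi:=\max_i|f_i|$. The product $(1+X+X^5)\sum_if_iX^i$ equals $1$ plus at most six terms of the form $f_iX^j$ with $j\geq R$. The polynomial $1+X+X^5$ has a root $\xi\in(-0.76,0)$, and $|\xi|^3<1/2$. Evaluating at $\xi$ gives $1\leq6\chi|\xi|^R$. So $\chi\geq2^{q-1}/6>1$, and Lemma~\ref{lem:family} applies.
\end{proof}

Now let $q=2$, and let $\SL_2(\IC)^k$ act on $(\IC^2)^{\otimes k}$. Its invariant polynomials separate closed orbits.

\begin{corollary}\label{cor:slocc}
For large $k$ there are two distinct closed orbits of $\SL_2(\IC)^k$ in $(\IC^2)^{\otimes k}$ on which all invariants of degree at most $2^{-O(k)}k^{k/2}$ agree. The least degree up to which the invariant ring is generated is $k^{\Theta(k)}$.
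\end{corollary}
\begin{proof}
We construct the orbits for $k+3$ qubits, which does not affect the form of the bound. Let $\Omega:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For a unit vector $\psi$ of $k$ qubits put
\[
\tilde\psi:=\Omega^{\otimes k}\bar\psi,\qquad\Psi(\psi):=\big(e_{000}\otimes\psi+e_{111}\otimes\tilde\psi\big)/\sqrt2.
\]
The map $\psi\mapsto\tilde\psi$ commutes with $\SU(2)^k$ and replaces each one-qubit marginal $\rho$ by $1-\rho$. So all one-qubit marginals of $\Psi(\psi)$ are scalar. By the Kempf--Ness theorem \cite{KN79}, a vector with this property has a closed orbit, and two such vectors in the same orbit differ by an element of $\SU(2)^{k+3}$.

Take the family $\psi_\zeta$ from Section~\ref{sec:lower}, with $\chi\geq2^{-O(k)}k^{k/2}$. Let $P$ be an invariant of degree less than $2\chi$. Then $P(\Psi(\psi))$ is a polynomial in $\psi$ and $\bar\psi$ that is invariant under $\SU(2)^k$. It is also invariant under multiplying $\psi$ by a phase, because a diagonal element of $\SU(2)$ on the first qubit has this effect. By Lemma~\ref{lem:family}(1) it is constant on the family.

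Suppose that $\Psi(\psi_\zeta)=g\Psi(\psi_1)$ with $g\in\SU(2)^{k+3}$. For both vectors the marginal on the first two qubits has support $\IC e_{00}+\IC e_{11}$. The only product vectors in this plane are the multiples of $e_{00}$ and $e_{11}$. So $g_1$ is diagonal or antidiagonal. Comparing the components in which the first qubit is $0$, we see that $\psi_\zeta$ is equivalent to $\psi_1$ or to $\tilde\psi_1$. By Lemma~\ref{lem:family}(2) this fails for some $\zeta$, which proves the first statement.

Generators separate closed orbits, so one of them has degree at least $2\chi$. On the other hand, Derksen's bound for the whole group $\SL_2(\IC)^k$ gives generators of degree at most $2^{O(k)}k^{6k}$.
\end{proof}

\end{document}
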